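\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\def\P{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sumf}{\sideset{}{^\flat}\sum}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{The Limit of the Weighted Sieve in Large Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that a sequence of integers has sieve dimension $\kappa$ and level of
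distribution $D$, and that its members are at most $D^\mu$. How few prime
factors must one of its members have? We show that when $\kappa\to\infty$ with
$\mu/\kappa>1$ fixed, the answer is
$\mu+\kappa\log(2\mu)-\kappa+o(\kappa)$. The upper bound improves the second
term in the estimate of Diamond, Halberstam and Richert, and it applies to
values of reducible polynomials. The lower bound shows that the sieve axioms
cannot improve the classical bound $\kappa\log\kappa$ for almost-prime
$\kappa$-tuples to leading order.

The lower bound comes from a discrete moment problem for independent Poisson
variables. The main tool is an inequality which says that an arbitrary
polynomial reaches essentially no further into the lower tail of the Poisson
distribution than a square of the same degree.
\end{abstract}

\section{Introduction}

Weighted sieves have a long history \cite{Mi64,Ri69,HR74,Se91,DH08}. The input
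is a sequence of integers, together with an estimate for the number of
multiples of each $d$ up to some level $D$. The output is a member of the
sequence with at most $r$ prime factors. Each known value of $r$ comes from a
particular choice of weights, and one would like to know how much of it is due
to this choice and how much is forced by the input.

We answer this question in large dimension, under the usual hypotheses (compare
\cite[Chapter 11]{DH08}). Let $(a_n)_{n\ge1}$ be nonnegative weights, let $X>0$,
and let $g$ be multiplicative with $0\le g(p)<1$ at each prime $p$. For
squarefree $d$ write
\[
\sum_{d\mid n}a_n=g(d)X+r_d .
\]
Let $\omega(n)$ and $\Omega(n)$ count the prime factors of $n$ without and with
multiplicity, and let $\flat$ restrict a sum to squarefree integers. The
hypotheses are that, for some constant $K$,
\begin{gather}
\prod_{w\le p<z}(1-g(p))^{-1}\le\Big(\frac{\log z}{\log w}\Big)^{\kappa}
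\Big(1+\frac{K}{\log w}\Big)\qquad(2\le w<z),\tag{A1}\\
\sumf_{d\le D}4^{\omega(d)}|r_d|\le\frac{KX}{(\log D)^{\kappa+1}},\tag{A2}\\
a_n=0\qquad(n>D^{\mu}).\tag{A3}
\end{gather}
Define $r(\kappa,\mu)$ to be the least $r$ with the following property: for
every $K$, and every $D$ that is large in terms of $\kappa,\mu,K$, each sequence
satisfying (A1)--(A3) has $a_n>0$ for some $n$ with $\omega(n)\le r$. There are
three reasons for studying this quantity.

First, it governs what the general sieve says about prime values of
polynomials. The values of a polynomial of degree $h$ with $\kappa$ irreducible
factors and no fixed prime divisor satisfy the hypotheses for every $\mu>h$. For
a product of $\kappa$ linear forms, the prime tuples conjecture predicts values
with $\kappa$ prime factors. The sieve gives $(1+o(1))\kappa\log\kappa$, a bound
that goes back to Miech \cite{Mi64}. Later work on tuples
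\cite{HB97,HT06,Ra12,Ma14,Le23} has refined this in several directions and has
kept the leading term.

Second, extremal sequences are known for few sieve problems. The best known are
Selberg's parity examples in dimension one; see also Ford and Maynard
\cite{FM24}. In large dimension, Selberg \cite{Se91} and Brady \cite{Br17}
bounded the sifting limit from below by means of a model in which all primes
have the same size. We know of no earlier lower bound for $r(\kappa,\mu)$ of
order $\kappa\log\kappa$. Such a bound has to involve primes of many sizes at
once.

Third, the problem compares two kinds of positivity. Selberg's weights are
nonnegative because they are squares, whereas a general sieve weight needs the
right sign only at certain integer points. This is the difference between a
classical moment problem and a discrete one. For the binomial distribution,
Peled, Yadin and Yehudayoff \cite{PYY11} showed that the two problems have close
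answers in a wide range. We need a comparison of this kind for the Poisson
distribution, for polynomials of either sign, and in many variables.

\subsection{Results}

Put
\[
R(\kappa,\mu)=\mu+\kappa\log(2\mu)-\kappa .
\]

\begin{theorem}\label{thm:main}
Fix $A>1$. As $\kappa\to\infty$,
\[
r(\kappa,A\kappa)=R(\kappa,A\kappa)+o(\kappa)
=\kappa\log\kappa+\big(A-1+\log(2A)\big)\kappa+o(\kappa).
\]
\end{theorem}

Theorem~\ref{thm:main} combines the next two statements. The upper bound is
uniform in $\mu$.

\begin{theorem}\label{thm:upper}
There is an absolute constant $C_0$ such that for all $\mu\ge\kappa\ge400$,
\[
r(\kappa,\mu)\le R(\kappa,\mu)+C_0\sqrt{\kappa\log\kappa}.
\]
\end{theorem}

In the lower bound the density $g$ may be prescribed. For example, it may be the
density of any given admissible $\kappa$-tuple.

\begin{theorem}\label{thm:lower}
Let $A>1$ and $\eps>0$, and let $\kappa\ge\kappa_0(A,\eps)$. Let $g$ be
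multiplicative, with $0\le g(p)<1$ and $g(p)=\kappa/p+O(p^{-2})$. For all large
$D$ there are weights $a_n\ge0$, supported on $n\le D^{A\kappa}$, such that
\begin{enumerate}
\item for every fixed $C$, uniformly for squarefree $d\le D$,
\[
\sum_{d\mid n}a_n=g(d)\big(1+O((\log D)^{-C})\big);
\]
\item $\omega(n)\ge R(\kappa,A\kappa)-\eps\kappa$ whenever $a_n>0$.
\end{enumerate}
\end{theorem}

These weights satisfy (A1)--(A3) with $X=1$, by Mertens' estimates and the bound
$\sum^\flat_{d\le D}4^{\omega(d)}g(d)\ll(\log D)^{4\kappa}$. They can be turned
into integer multiplicities by scaling and rounding.

The proof of Theorem~\ref{thm:upper} also gives the following.

\begin{corollary}\label{cor:poly}
Let $H\in\Z[x]$ have degree $h$ and no fixed prime divisor, and let it be a
product of $\kappa\ge400$ pairwise non-proportional irreducible polynomials.
Then for infinitely many $m$,
\[
\Omega(H(m))\le h+\kappa\log(2h)-\kappa+O\big(\sqrt{\kappa\log\kappa}\,\big),
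\]
with an absolute implied constant.
\end{corollary}

We now compare with earlier bounds. The explicit estimate for the
Diamond--Halberstam--Richert sieve \cite[Section 11.4]{DH08} is, for large
$\kappa$,
\[
\mu+\kappa\log(2.44\ldots\,\mu)+o(\kappa);
\]
see \cite{BB16} for computations with that sieve. Theorem~\ref{thm:upper}
replaces $2.44\ldots$ by $2/e$, and Theorem~\ref{thm:lower} shows that $2/e$ is
best possible. For linear forms, Maynard \cite{Ma14} and Lewulis \cite{Le23} use
distribution results that go beyond (A1)--(A3), and our lower bound does not
apply to that extra information. A preprint of Franze \cite{Fr11} states the
bound $\frac12\kappa\log\kappa+O(\kappa)$ for linear forms, although the later
paper \cite{Ma14} records $\kappa\log\kappa$ as the best known. We have not
examined the argument of \cite{Fr11}. By Theorem~\ref{thm:lower}, no such bound
follows from (A1)--(A3) with $\mu=A\kappa$, for any fixed $A>1$.

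The idea of the proof is as follows. Group the primes by size, and model the
number of prime factors in each group by a Poisson variable. A sieve then
becomes a polynomial of bounded weighted degree. Squaring a polynomial of degree
$\alpha^2v$, one can push a Poisson variable of mean $v$ down to
$(1-\alpha)^2v$. Optimizing $\alpha$ over the groups gives the upper bound. For
the lower bound we show that no polynomial of degree $2\alpha^2v$ does better
(Theorem~\ref{thm:poly}). By duality, the configurations with too few small
primes can then be deleted without changing any moment that the sieve sees. What
is left of the level is spent on the large primes, and a telescoping sum lets us
treat all ways of dividing the level at the same time.

\paragraph{Outline}
Section~\ref{sec:model} sets up the Poisson model. Section~\ref{sec:upper}
proves the upper bound. Section~\ref{sec:lower} derives the lower bound from a
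theorem on polynomials, which is proved in Section~\ref{sec:poly}.
Section~\ref{sec:open} lists open problems. The appendix passes from the model
to the integers and proves Corollary~\ref{cor:poly}.

\section{The problem and its model}\label{sec:model}

Throughout, $t_n=\log n/\log D$ and $h(p)=g(p)/(1-g(p))$. We extend $h$
multiplicatively to squarefree integers, and we write $\N=\{0,1,\dots\}$.

Fix $0<\theta<1$ and an integer $B\ge1$, and put
\[
u_b=e^{-b\theta}\quad(0\le b\le B),\qquad v=\kappa\theta .
\]
\emph{Block $b$} is the set of primes with $u_b<t_p\le e^\theta u_b$. The primes
of block $0$ exceed $D$, so the sieve does not see them. If $g(p)$ is close to
$\kappa/p$, a typical member of the sequence has a number of prime factors in
each visible block that is roughly Poisson with mean $v$.

The \emph{weight} of a monomial $\prod_b n_b^{j_b}$ is $\sum_bj_bu_b$. The weight
of a polynomial is the largest weight of its monomials. Let
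$I\subseteq\{0,\dots,B\}$. A finitely supported probability measure on $\N^I$
\emph{has level $s$} if every polynomial in $(n_b)_{b\in I}$ of weight less than
$s$ has the same mean under it as under independent Poisson variables of mean
$v$. A product of measures of level $1$ on disjoint sets of variables again has
level $1$.

The next proposition, proved in the appendix, reduces Theorem~\ref{thm:lower} to
a discrete moment problem.

\begin{prop}\label{prop:transfer}
Let $\kappa$ exceed a suitable absolute constant, and let $u_B\le1/\kappa$.
Suppose that $\nu$ is a measure of level $1$ on $\N^{B+1}$, and that every point
of its support satisfies
\[
\sum_bn_b\ge r,\qquad\sum_be^\theta u_bn_b\le\mu-\sqrt\kappa-1 .
\]
Let $g$ be as in Theorem~\ref{thm:lower}. Then for all large $D$ there are
weights $a_n\ge0$ that satisfy part 1 of that theorem and are supported on
integers $n\le D^\mu$ with $\omega(n)\ge r$.
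\end{prop}

We shall construct measures through the following form of linear programming
duality.

\begin{lemma}\label{lem:dual}
Let $\pi$ be a probability measure on a countable set, and let $\mathcal V$ be a
linear space of integrable functions that contains the constants. Let $E$ be a
finite set and $0\le\delta\le1/4$. Suppose that
\[
\E_\pi\big[|P|\one_{E^c}\big]\le\delta\,\E_\pi|P|\qquad(P\in\mathcal V).
\]
Then there is a probability measure $\pi'$ on $E$ that agrees with $\pi$ on
$\mathcal V$ and satisfies $|\pi'(x)-\pi(x)|\le2\delta\pi(x)$ for $x\in E$.
\end{lemma}

\begin{proof}
We have $|\E_\pi[P\one_{E^c}]|\le2\delta\,\E_\pi[|P|\one_E]$ for
$P\in\mathcal V$. By the Hahn--Banach theorem there is a function $f$ on $E$ with
$|f|\le2\delta$ and $\E_\pi[P\one_{E^c}]=\E_\pi[Pf\one_E]$ for all
$P\in\mathcal V$. Take $\pi'=(1+f)\one_E\,\pi$.
\end{proof}

\section{The upper bound}\label{sec:upper}

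We combine Richert's logarithmic weights \cite{Ri69} with a Selberg square. The
square is built from the function $1/(1+ct)$, which Maynard used in his work on
gaps between primes \cite{Ma15}. In this section $o(1)$ refers to $D\to\infty$
with $\kappa,\mu,K$ fixed.

\begin{lemma}\label{lem:sum}
Let $f\ge0$ be bounded and piecewise continuous on $(0,1]$, with $f(t)=O(t)$.
Under (A1),
\[
\sum_{p\le D}h(p)f(t_p)\le\kappa\int_0^1f(t)\frac{dt}t+o(1).
\]
\end{lemma}

\begin{proof}
Applying (A1) to a single prime gives $h(p)\le K/\log p$. Since
$1+h(p)=(1-g(p))^{-1}$, it follows from (A1) that
$\sum_{a\le t_p<b}h(p)\le\kappa\log(b/a)+o(1)$ for fixed $0<a<b$. It also follows
that $\sum_{w\le p<w^2}h(p)\ll_{\kappa,K}1$, and hence that
$\sum_{t_p<a}h(p)t_p\ll_{\kappa,K}a$. Now majorize $f$ by a step function on
$[a,1]$, and let $a\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
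Set
\[
U=\frac{\mu}{\mu+\kappa},\qquad V=\frac{1-U}2,\qquad
\eta=2\sqrt{\frac{\log\kappa}{\kappa}}\le\frac14,\qquad
c=\frac{\kappa}{(1-2\eta)V}.
\]
Thus $\kappa\le cV\le2\kappa$ and $\log(1+cV)\le2\log\kappa$. For $n\le D^\mu$,
\begin{equation}\label{eq:richert}
\omega(n)\le W(n):=\frac\mu U+\sum_{p\mid n,\ t_p<U}\Big(1-\frac{t_p}U\Big).
\end{equation}
Let $y$ be multiplicative, with $y(p)=1/(1+ct_p)$ for $t_p\le V$ and $y(p)=0$
otherwise. For a number $s\in[(1-\eta)V,V]$ to be chosen, define
\[
L=\sumf_{d\le D^s}y(d)\prod_{p\mid d}\frac{g(p)-\xi_p}{1-g(p)} .
\]
We write $L(n)$ for the value of $L$ at $\xi_p=\one_{p\mid n}$. In expectations,
the $\xi_p$ are independent Bernoulli variables with means $g(p)$.

The factor $(g(p)-\xi_p)/(1-g(p))$ has mean $0$ and variance $h(p)$, and it
equals $-1$ when $\xi_p=1$. Therefore
\begin{align*}
G:=\E L^2&=\sumf_{d\le D^s}y(d)^2h(d),\\
\E[\xi_pL^2]&=g(p)\sumf_{d\le D^s,\ p\nmid d}y(d)^2h(d)
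\big(1-y(p)\one_{pd\le D^s}\big)^2 .
\end{align*}
Let $Z=\prod_p(1+y(p)^2h(p))$. Let $Y=\sum_pt_p\zeta_p$, where the $\zeta_p$ are
independent Bernoulli variables with odds $y(p)^2h(p)$. Then $G=Z\,\P(Y\le s)$.
Since $1\le(1-y(p))^2+2y(p)$, we also have
\begin{equation}\label{eq:onep}
\E[\xi_pL^2]\le g(p)(1-y(p))^2G+2g(p)y(p)Z\,\P(s-t_p<Y\le s).
\end{equation}

By Lemma~\ref{lem:sum}, for large $D$,
\[
\E Y\le\frac\kappa c=(1-2\eta)V,\qquad
\Var Y\le\frac{\kappa\log(1+cV)}{c^2}\le\frac{2V^2\log\kappa}\kappa
=\frac{\eta^2V^2}2 .
\]
Chebyshev's inequality gives $G\ge Z/2$ for every $s$ in our range. The average
of $\P(s-t_p<Y\le s)$ over this range is at most $t_p/(\eta V)$. We may therefore
choose $s$ so that
\[
\sum_pg(p)y(p)\,\P(s-t_p<Y\le s)\le\frac{\kappa\log(1+cV)}{\eta Vc}+o(1)
\le\sqrt{\kappa\log\kappa}+o(1).
\]

For the first term in \eqref{eq:onep}, put $T=cU=2\mu/(1-2\eta)$. Replacing $y$
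by $1/(1+ct)$ on $V<t<U$ costs at most $\kappa\int_V^\infty2\,dt/(ct^2)\le2$.
Lemma~\ref{lem:sum} then gives
\begin{align*}
\sum_{t_p<U}g(p)\Big(1-\frac{t_p}U\Big)(1-y(p))^2
&\le\kappa\int_0^T\Big(1-\frac xT\Big)\frac{x\,dx}{(1+x)^2}+3\\
&=\kappa\Big(\log(1+T)-2+\frac{2\log(1+T)}T\Big)+3\\
&=\kappa\log(2\mu)-2\kappa+O\big(\sqrt{\kappa\log\kappa}\,\big),
\end{align*}
with an absolute implied constant. Note that $\mu/U=\mu+\kappa$.

It remains to bound the remainder terms. Write $L(n)=\sum_{e\mid n}\lambda_e$,
where $e\le D^s$ is squarefree. From
$(g(p)-\xi_p)/(1-g(p))=h(p)-(1+h(p))\xi_p$ we get
\[
|\lambda_e|\le Z_0:=\prod_{t_p\le V}(1+h(p))\ll(\log D)^\kappa .
\]
Moreover $Z_0/Z\le\exp\big(\sum_{t_p\le V}(1-y(p)^2)h(p)\big)\ll1$ by
Lemma~\ref{lem:sum}, so $Z_0\ll G$. The moduli $d=[p,e_1,e_2]$ that occur are at
most $D^{U+2V}=D$. Each arises from at most
$4\omega(d)3^{\omega(d)-1}\le2\cdot4^{\omega(d)}$ triples. By (A2), the total
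remainder is $\ll Z_0^2X(\log D)^{-\kappa-1}=o(XG)$. Altogether,
\begin{equation}\label{eq:final}
\begin{split}
\sum_na_nL(n)^2&=(1+o(1))XG,\\
\sum_na_nL(n)^2W(n)&\le\Big(R(\kappa,\mu)+O\big(\sqrt{\kappa\log\kappa}\,\big)\Big)XG .
\end{split}
\end{equation}
The theorem follows from \eqref{eq:richert} and \eqref{eq:final}.
\end{proof}

\section{Proof of the lower bound}\label{sec:lower}

Let $N$ be a Poisson variable with mean $v$, and let $\pi(a)=\P(N=a)$. We also
write $\pi$ for products of this measure. Put $I(x)=x\log x-x+1$. The lower bound
rests on the following theorem, whose proof is in Section~\ref{sec:poly}.

\begin{theorem}\label{thm:poly}
Let $P$ be a real polynomial and let $a\in\N$.
\begin{enumerate}
\item Let $0<\alpha<1$ and $0\le\beta<(1-\alpha)^2$. There is
$c=c(\alpha,\beta)>0$ such that if $\deg P\le2\alpha^2v$ and $a\le\beta v$, then
\[
\pi(a)|P(a)|\le e^{-cv}\,\E|P(N)| .
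\]
\item If $\deg P\le d$, where $d\ge1$ is an integer, then
\[
\pi(a)|P(a)|\le\exp\Big(4d+\frac{d^2}v-\frac v2I\Big(\frac av\Big)\Big)\,\E|P(N)| .
\]
\end{enumerate}
\end{theorem}

Fix $A>1$. Let $0<\gamma\le1/100$, and set
\[
\theta=\gamma/2,\qquad\Delta=\gamma^{-5},\qquad A'=e^{-\theta}(A-\gamma).
\]
We take $\gamma$ so small that $A'>1$. In the rest of this section $\kappa$ is
large in terms of $A$ and $\gamma$. Implied constants, and the positive
constants $c$ and $C$, may depend on $A$ and $\gamma$.

Let $m$ be least with $u_m\le\theta$, and let $B$ be least with
$\kappa u_B\le\gamma^2$. Call block $b$ \emph{large} if $b\le m$, \emph{small} if
$\kappa u_b\le\Delta$, and \emph{medium} otherwise. There are $O(1)$ large
blocks, $O(1)$ small blocks and $O(\log\kappa)$ medium blocks.

\subsection{Blocks that are not small}

For a block $b\ge1$ that is not small, put
\[
d_b=\lfloor1/u_b\rfloor,\qquad\rho_b=10\sqrt{v(d_b+\log v)} .
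\]
Here $d_b\le\kappa/\Delta=2\gamma^4v$, so $\rho_b\le v$. Summing geometric series
over these blocks, we obtain
\begin{equation}\label{eq:rho}
\sum_b\rho_b\le\frac{40\kappa}{\sqrt{\theta\Delta}}+o(\kappa)\le\gamma\kappa,
\qquad\sum_bu_b\rho_b=o(\kappa).
\end{equation}

\begin{lemma}\label{lem:medium}
For each such $b$ there is a probability measure $\beta_b$ on
$\{a\in\N:|a-v|\le\rho_b\}$ that has the same moments as $\pi$ up to order $d_b$
and satisfies $\beta_b(a)\ge\pi(a)/2$ on that set.
\end{lemma}

\begin{proof}
We use the standard bound $I(1+x)\ge\frac38\min(x^2,|x|)$. If $|a-v|>\rho_b$, it
gives $\frac v2I(a/v)\ge\frac3{16}|a-v|\rho_b/v$. By part 2 of
Theorem~\ref{thm:poly}, the hypothesis of Lemma~\ref{lem:dual} holds for
polynomials of degree at most $d_b$, with
\[
\delta\ll v\exp\big(5d_b-18(d_b+\log v)\big)=o(1).\qedhere
\]
\end{proof}

In particular, each $\beta_b$ has level $1$. For $0\le b\le m$, let $T_b$ be the
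following probability measure on the large coordinates $(n_0,\dots,n_m)$. The
coordinates $n_j$ with $j<b$ vanish. The coordinate $n_b$ equals
$\lfloor\kappa(A'-u_b)/u_b\rfloor$. The coordinates $n_j$ with $j>b$ are
independent, with laws $\beta_j$. A monomial of weight less than $u_b$ involves
only variables with $j>b$, so $T_b$ has level $u_b$. Informally, $T_b$ fills all
the remaining room with the smallest primes that are invisible at level $u_b$.

\begin{lemma}\label{lem:large}
There are probability measures $\Lambda_0,\dots,\Lambda_m$ on the large
coordinates such that $\Lambda_b$ has level $u_b$, its support lies in the union
of the supports of $T_b,\dots,T_m$, and $\Lambda_b\ge\kappa^{-C}\Lambda_j$ for all
$j>b$.
\end{lemma}

\begin{proof}
Let $\Lambda_m=T_m$, and suppose that $\Lambda_{b+1}$ has been defined. All
coordinates on its support are $O(\kappa)$. For each $j$ with $b<j\le m$, apply
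Lagrange interpolation in $n_j$ at the nodes
$\lfloor v\rfloor,\dots,\lfloor v\rfloor+d_j$. Since $d_j=O(1)$, the
interpolation coefficients are at most $\kappa^{O(1)}$, and each node has
$\beta_j$-mass $\gg\kappa^{-1/2}$. Set the coordinates $n_0,\dots,n_b$ as in
$T_b$. This produces a signed measure $\Lambda'$ that agrees with
$\Lambda_{b+1}$ on all polynomials of weight less than $u_b$ and satisfies
$|\Lambda'|\le\kappa^{C'}T_b$ with $C'=O(1)$. Put
\[
\Lambda_b=T_b+\kappa^{-C'}(\Lambda_{b+1}-\Lambda').
\]
Then $\Lambda_b\ge\kappa^{-C'}\Lambda_{b+1}\ge0$, and $\Lambda_b$ has level $u_b$.
There are $O(1)$ steps, so the lemma follows.
\end{proof}

\subsection{Small blocks}

For $a\in\N$ let $\alpha(a)=\max(0,1-\sqrt{a/v})$. For a vector $\bn$ of small
coordinates define
\[
\cost(\bn)=2v\sum_{b\text{ small}}u_b\,\alpha(n_b)^2 .
\]
Let $E(s)$ be the set of $\bn$ with $\cost(\bn)\le s+\theta$ and with
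$n_b\le\kappa^{3/2}$ for all $b$.

\begin{lemma}\label{lem:small}
For $0<s\le1$ there is a probability measure on $E(s)$ that has level $s$ and
gives each $\bn\in E(s)$ the mass $(1+O(e^{-c\kappa}))\pi(\bn)$.
\end{lemma}

\begin{proof}
Let $P$ have weight less than $s$. By Lemma~\ref{lem:dual}, it suffices to show
that $\E_\pi[|P|\one_{E(s)^c}]\ll e^{-c\kappa}\E_\pi|P|$.

The degree of $P$ in each variable is at most $1/u_B=O(\kappa)$. For such degrees
and for $a>\kappa^{3/2}$, the exponential in part 2 of Theorem~\ref{thm:poly} is
at most $e^{-a}$. We apply this in one variable at a time, with the others fixed.
It disposes of the points that have a coordinate above $\kappa^{3/2}$.

Only $\kappa^{O(1)}$ points remain. So it is enough to prove that
\begin{equation}\label{eq:point}
\pi(\bn)|P(\bn)|\ll e^{-c\kappa}\,\E_\pi|P|\qquad\text{when }\cost(\bn)>s+\theta .
\end{equation}
Let $\eta=\theta/(16\Delta)$. Let $\alpha_b$ be the largest positive multiple of
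$\eta$ that is at most $\alpha(n_b)-\eta$, and let $\alpha_b=0$ if there is none.
Then $\alpha(n_b)^2-\alpha_b^2\le4\eta$. Since $v\sum_bu_b\le2\Delta$ over the
small blocks, we get
\begin{equation}\label{eq:degrees}
2v\sum_bu_b\alpha_b^2\ge\cost(\bn)-16\eta\Delta>s .
\end{equation}

Let $J=\{b:\alpha_b>0\}$. For $b\in J$ we have $n_b\le(1-\alpha_b-\eta)^2v$, and
$\alpha_b$ lies in a finite set that depends only on $\gamma$. By part 1 of
Theorem~\ref{thm:poly} and the Hahn--Banach theorem, there is a function $f_b$ on
$\N$ with $|f_b|\le e^{-c\kappa}$ such that $\one_{\{n_b\}}-f_b$ is orthogonal,
with respect to $\pi$, to all polynomials of degree at most $2\alpha_b^2v$. Put
$f_b=0$ for $b\notin J$.

By \eqref{eq:degrees}, each monomial of $P$ has degree at most $2\alpha_b^2v$ in
the variable $b$ for some $b\in J$. Hence, for independent copies $N_b$ of $N$,
\[
\E\Big[P\big((N_b)_b\big)\prod_b\big(\one_{\{n_b\}}-f_b\big)(N_b)\Big]=0 .
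\]
Expand the product. One term is $\pi(\bn)P(\bn)$. Each of the $O(1)$ other terms
contains a factor $f_b$, and so is at most $e^{-c\kappa}\E_\pi|P|$ in absolute
value. This proves \eqref{eq:point}.
\end{proof}

\subsection{Combining the blocks}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $s_b=1-u_{b+1}$ for $0\le b<m$, and let $s_m=1$. These numbers increase with
$b$, and so do the sets $E(s_b)$. Let $\pi_b$ be the measure of level $s_b$ from
Lemma~\ref{lem:small}, and let $\pi_{-1}=0$. Define
\[
\nu_0=\sum_{b=0}^m(\pi_b-\pi_{b-1})\otimes\Lambda_b,\qquad
\nu=\nu_0\otimes\bigotimes_{b\text{ medium}}\beta_b .
\]
The sum has the form of Smolyak's combination of quadrature rules \cite{Sm63}. We
verify the hypotheses of Proposition~\ref{prop:transfer} with $\mu=A\kappa$.

\emph{Positivity.} Fix a vector $\bn$ of small coordinates, and let $b$ be least
with $\bn\in E(s_b)$. (If there is no such $b$, then $\bn$ receives no mass.) The
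part of $\nu_0$ over $\bn$ is
\[
\pi(\bn)\Big((1+O(e^{-c\kappa}))\Lambda_b+\sum_{j>b}O(e^{-c\kappa})\Lambda_j\Big).
\]
This is nonnegative, because $\Lambda_j\le\kappa^C\Lambda_b$ for $j>b$.

\emph{Level.} Let $P_1$ be a monomial in the small variables, of weight $w_1$.
Let $P_2$ be a monomial in the large variables, of weight $w_2$, and suppose that
$w_1+w_2<1$. Let $k\le m$ be the largest index with $u_k>w_2$. Then $w_1<s_k$, so
$\pi_b$ gives $P_1$ its Poisson mean for all $b\ge k$. Hence the terms with $b>k$
vanish on $P_1P_2$. For $b\le k$, the measure $\Lambda_b$ gives $P_2$ its Poisson
mean. These terms telescope to the Poisson mean of $P_1P_2$. Thus $\nu_0$ is a
probability measure of level $1$, and so is $\nu$.

\emph{Size.} For each point in the support of $\nu$ there is an index $b$ such
that the small coordinates lie in $E(s_b)$ and the large coordinates lie in the
support of $T_b$. Fix such a point and write $u=u_b$.

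Block $b$ contributes at most $\kappa(A-\gamma-u)$ to $\sum_je^\theta u_jn_j$.
The small blocks contribute $O(\sqrt\kappa)$. By \eqref{eq:rho}, the other blocks
contribute at most
\[
\sum_{j>b}e^\theta u_jv+o(\kappa)\le\frac{\kappa u\theta}{1-e^{-\theta}}+o(\kappa)
\le\kappa(u+\theta)+o(\kappa).
\]
The total is at most $(A-\theta+o(1))\kappa$, which is less than
$A\kappa-\sqrt\kappa-1$.

\emph{Number of primes.} Put $\sigma=1-u+\gamma$ and $\lambda=2\kappa/\sigma$.
The cost of the small coordinates is at most $s_b+\theta\le\sigma$. For all real
$\alpha$ and all $x\ge0$ we have $(1-\alpha)^2+x\alpha^2\ge x/(1+x)$. Hence for a
small block $j$,
\[
n_j\ge v(1-\alpha(n_j))^2\ge\frac{v\lambda u_j}{1+\lambda u_j}-\lambda vu_j\alpha(n_j)^2 .
\]
The subtracted terms add up to at most $\lambda\sigma/2=\kappa$. For the other
blocks $j>b$ we have $n_j\ge v\lambda u_j/(1+\lambda u_j)-\rho_j$. Also
$\lambda u_B\le2\gamma$, so
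\[
\theta\sum_{j=b+1}^B\frac{\lambda u_j}{1+\lambda u_j}
\ge\int_{e^{-\theta}u_B}^{e^{-\theta}u}\frac{\lambda\,dt}{1+\lambda t}
\ge\log(\lambda u)-\theta-2\gamma .
\]
Adding $n_b$ and using \eqref{eq:rho}, we find that
\[
\frac1\kappa\sum_jn_j\ge\log\frac{2\kappa u}\sigma+\frac{A'}u-2-4\gamma .
\]
Put $x=u/\sigma$ and $A''=A'/(1+\gamma)$. Since $u+\sigma=1+\gamma$, we have
$A'/u=A''(1+1/x)$. The function $\log x+A''/x$ is smallest at $x=A''$. Therefore
\[
\sum_jn_j\ge\kappa\big(\log(2A''\kappa)+A''-1-4\gamma\big)=R(\kappa,A''\kappa)-4\gamma\kappa .
\]
As $\gamma\to0$ we have $A''\to A$. So for $\gamma$ small in terms of $A$ and
$\eps$, the right side is at least $R(\kappa,A\kappa)-\eps\kappa$.
Proposition~\ref{prop:transfer} completes the proof.
\end{proof}

\section{Polynomials of a Poisson variable}\label{sec:poly}

We now prove Theorem~\ref{thm:poly}. Normalize so that $\E|P(N)|=1$, and let
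\[
F(z)=\sum_{a\ge0}\pi(a)P(a)z^a .
\]
If $P(a)=a(a-1)\cdots(a-j+1)$, this sum is $(vz)^je^{v(z-1)}$. So in general
\begin{equation}\label{eq:F}
F(z)=e^{v(z-1)}Q(z),\qquad\deg Q\le\deg P,\qquad|F(z)|\le1\ \text{ for }|z|=1 .
\end{equation}
From here on we use only \eqref{eq:F}. The theorem follows from two lemmas.

\begin{lemma}\label{lem:sharp}
Let $0<\alpha<1$ and $0<\beta'<(1-\alpha)^2$. There is
$\tau=\tau(\alpha,\beta')>0$ such that if $\deg Q\le2\alpha^2v$, then
$|F(z)|\le e^{-\beta'\tau v}$ on the circle $|z|=e^{-\tau}$.
\end{lemma}

\begin{lemma}\label{lem:crude}
If $\deg Q\le d$, where $d\ge1$ is an integer, then for all $z\in\C$,
\[
|F(z)|\le\exp\Big(\frac v2(|z|^2-1)+4d+\frac{d^2}v\Big).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
For part 1, choose $\beta<\beta'<(1-\alpha)^2$. Cauchy's estimate and
Lemma~\ref{lem:sharp} give
\[
\pi(a)|P(a)|\le e^{\tau a-\beta'\tau v}\le e^{-(\beta'-\beta)\tau v}.
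\]
For part 2, apply Cauchy's estimate and Lemma~\ref{lem:crude} on the circle
$|z|^2=a/v$. When $a=0$, evaluate at $z=0$.
\end{proof}

\subsection{The sharp estimate}

We bound $F$ by an explicit harmonic function. It comes from the equilibrium
measure of the Gross--Witten model \cite{GW80}, and we verify directly the
properties that we need.

\begin{proof}[Proof of Lemma~\ref{lem:sharp}]
Let $\Gamma$ be the arc $\{e^{i\varphi}:|\sin(\varphi/2)|\le\alpha\}$. Its
endpoints are the roots of $(z-1)^2+4\alpha^2z$. Let $q(z)$ be the square root of
this polynomial that is holomorphic on $\C\setminus\Gamma$ and asymptotic to $z$
at infinity. The polynomial is positive on the real line, so $q<0$ on
$(-\infty,1)$. In particular $q(0)=-1$. Define
\[
\Psi(z)=\frac{(z+1+q(z))^2}{4z},\qquad\Phi(z)=\re\int^z\Psi(w)\frac{dw}w .
\]
The function $\Psi(z)/z$ is holomorphic on $\C\setminus\Gamma$, including at $0$.
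At infinity it equals $1+2\alpha^2/z+O(z^{-2})$. The coefficient of $1/z$ is
real, so $\Phi$ is single-valued and harmonic on $\C\setminus\Gamma$, and
\begin{equation}\label{eq:infty}
\Phi(z)=\re z+2\alpha^2\log|z|+O(1)\qquad(z\to\infty).
\end{equation}

By symmetry under conjugation, it is enough to study the upper half of the unit
circle. There, with $z=e^{i\varphi}$ and $k=q(z)/(2e^{i\varphi/2})$, we have
\[
\Psi=(\cos(\varphi/2)+k)^2,\qquad k^2=\alpha^2-\sin^2(\varphi/2),\qquad
\frac{d\Phi}{d\varphi}=-\im\Psi .
\]
On both sides of $\Gamma$ the number $k$ is real. So $\Phi$ is constant along both
sides, and the two sides meet at the endpoints. We normalize $\Phi$ to vanish on
$\Gamma$. It is then continuous on $\C$. Off $\Gamma$ we have $k=i|k|$, because
$q(-1)<0$. Hence $\Phi$ is strictly decreasing in $\varphi$ there, and
\begin{equation}\label{eq:neg}
\Phi(z)<0\qquad(|z|=1,\ z\notin\Gamma).
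\end{equation}
On the inner side of $\Gamma$ we have $k=-|k|$, because $q<0$ just to the left of
$1$. On that side, therefore,
\begin{equation}\label{eq:inner}
\Psi=\Big(\frac{1-\alpha^2}{\cos(\varphi/2)+|k|}\Big)^2\ge(1-\alpha)^2 .
\end{equation}

The function $\log|F|-v\Phi$ is subharmonic on $\C\setminus\Gamma$. It is at most
$0$ on $\Gamma$, and by \eqref{eq:F} and \eqref{eq:infty} it is bounded above near
infinity. The maximum principle gives $|F|\le e^{v\Phi}$ everywhere.

It remains to find $\tau$ with $\Phi\le-\beta'\tau$ on $|z|=e^{-\tau}$. The
function $\Psi$ extends continuously from the open unit disc to its closure, and
\[
\Phi(e^{-\tau+i\varphi})=\Phi(e^{i\varphi})-\int_0^\tau\re\Psi(e^{-x+i\varphi})\,dx .
\]
By \eqref{eq:inner}, there is an open arc $\Gamma'\supset\Gamma$ such that the
integrand exceeds $\beta'$ when $e^{i\varphi}\in\Gamma'$ and $x$ is small. This
gives the bound for $e^{i\varphi}\in\Gamma'$. On the rest of the circle,
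\eqref{eq:neg} and compactness give $\Phi(e^{i\varphi})\le-c_0$ for some $c_0>0$.
The integral is $O(\tau)$, so the bound holds there too when $\tau$ is small.
\end{proof}

\subsection{The uniform estimate}

\begin{proof}[Proof of Lemma~\ref{lem:crude}]
Let $\varphi=\min(1,\sqrt{d/v})$, and let $z_j=e^{ij\varphi/d}$ for $0\le j\le d$.
By \eqref{eq:F}, $|Q(z_j)|\le e^{v\varphi^2/2}\le e^{d/2}$. Also
$|z_j-z_l|\ge|j-l|\varphi/(2d)$ and $|z-z_l|\le|z-1|+\varphi$. Lagrange
interpolation gives
\[
|Q(z)|\le e^{d/2}\Big(1+\frac{|z-1|}\varphi\Big)^d\sum_{j=0}^d\frac{(2d)^d}{j!\,(d-j)!}
\le\exp\Big(3d+\frac d\varphi|z-1|\Big),
\]
since the sum is $(4d)^d/d!\le(4e)^d$ and $4e^{3/2}<e^3$. Now use the identity
$\re z-1=\frac12(|z|^2-1)-\frac12|z-1|^2$, together with
\[
\frac d\varphi|z-1|-\frac v2|z-1|^2\le\frac{d^2}{2v\varphi^2}
=\frac12\max\Big(d,\frac{d^2}v\Big).\qedhere
\]
\end{proof}

\section{Open Problems}\label{sec:open}

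\begin{enumerate}
\item What is the order of $r(\kappa,A\kappa)-R(\kappa,A\kappa)$? Our proof
bounds it from above by $O(\sqrt{\kappa\log\kappa})$, but from below only by
$-o(\kappa)$.
\item Our lower bound requires $\mu/\kappa>1$ to be fixed. Does the same formula
hold when $\mu=\kappa+O(1)$, and when $\mu/\kappa\to\infty$?
\item For a product of $\kappa$ linear forms, the factorization of each single
form is well distributed in arithmetic progressions. What is the best second
term that this extra information allows?
\end{enumerate}

\section{Appendix}

We give the two arguments that were postponed. To prove
Proposition~\ref{prop:transfer} we must first supply the primes that lie below
all the blocks. The next lemma does this while adding little to the size of the
integers.

\begin{lemma}\label{lem:tiny}
Let $\kappa$ exceed a suitable absolute constant, let $0<u\le1/\kappa$, and let
$g$ be as in Theorem~\ref{thm:lower}. For large $D$ there are weights
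$a''_\ell\ge0$, supported on the $D^u$-smooth integers
$\ell\le D^{\sqrt\kappa+1}$, such that $\sum_{d\mid\ell}a''_\ell=g(d)$ for every
squarefree $D^u$-smooth $d\le D$.
\end{lemma}

\begin{proof}
In this proof $p$ runs over the primes up to $D^u$, and $D$ is large in terms of
$\kappa$ and $g$. Implied constants are absolute.

Let $\ell$ be a random integer whose exponents are independent, with
$\P(p^j\mid\ell)=g(p)^j$. Put $M=t_\ell$. Given $d\mid\ell$, the quotient
$\ell/d$ has the same law as $\ell$. So for bounded $f$,
\begin{equation}\label{eq:memory}
\E[f(M)\one_{d\mid\ell}]=g(d)\,(\mathcal Ef)(t_d),\qquad\text{where }
(\mathcal Ef)(x)=\E f(x+M).
\end{equation}
With $(S_pf)(x)=f(x+t_p)$, we have $\mathcal E=\prod_p(1-g(p))(1-g(p)S_p)^{-1}$.
Its inverse is
\[
\mathcal D=\prod_p\big(1+h(p)(1-S_p)\big).
\]
By Mertens' estimates, the Fourier multiplier of $\mathcal D$ at a real frequency
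$\xi$ has modulus at most
\begin{equation}\label{eq:symbol}
\exp\Big(\sum_ph(p)\min(2,|\xi|t_p)\Big)\le e^{O(\kappa)}(1+|\xi|)^{2\kappa+1}.
\end{equation}
Here the part $\kappa/p$ of $h(p)$ contributes at most
$2\kappa\log(1+|\xi|)+O(\kappa)$ to the sum. The rest contributes at most
$C_g\min(1,|\xi|/\log D)$ for some constant $C_g$, and this is at most
$\log(1+|\xi|)$ for large $D$.

Next, $\kappa t_p\le1$, so
\[
\E e^{\kappa M}=\prod_p\big(1-h(p)(e^{\kappa t_p}-1)\big)^{-1}
\le\exp\Big(O\Big(\kappa\sum_ph(p)t_p\Big)\Big)\le e^{O(\kappa)} .
\]
Hence $\P(M>\sqrt\kappa-2)\le\exp(-\kappa^{3/2}+O(\kappa))$.

Fix a smooth function $\psi$ with values in $[0,1]$ that equals $0$ on
$(-\infty,0]$ and $1$ on $[1,\infty)$, and that satisfies
$|\psi^{(j)}|\le(O(j))^{2j}$ for $j\ge1$. Define
\[
\chi(x)=\psi(x+1)\psi(2-x),\qquad T(x)=\E\,\psi(x+M-\sqrt\kappa),\qquad
f_0=\mathcal D(\chi T).
\]
The function $\chi T$ is supported on $[-1,2]$. Its derivatives of order up to
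$\lceil2\kappa\rceil+3$ are at most $\kappa^{O(\kappa)}\P(M>\sqrt\kappa-2)$. By
Fourier inversion and \eqref{eq:symbol},
\[
|f_0|\le\kappa^{O(\kappa)}e^{-\kappa^{3/2}}\le1 .
\]
Also $f_0$ vanishes on $[2,\infty)$, because $\mathcal Df(x)$ depends only on the
values of $f$ on $[x,\infty)$. Hence
\[
f(x)=1-\psi(x-\sqrt\kappa)+f_0(x)
\]
is nonnegative, and it vanishes for $x\ge\sqrt\kappa+1$. On $[0,1]$ we have
$\mathcal Ef=1-T+\chi T=1$. By \eqref{eq:memory}, we may take $a''$ to be the law
of $\ell$ multiplied by $f(t_\ell)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:transfer}]
Let $k$ be squarefree and composed of primes from the blocks, with $n_b$ primes
from block $b$. Put
\[
a'_k=\nu(n_0,\dots,n_B)\,g(k)\prod_b\frac{n_b!}{v^{n_b}} .
\]
Put $a'_k=0$ for all other $k$. Let $d\le D$ be squarefree and composed of primes
from the blocks, with $j_b$ primes from block $b$. Then $\sum_bj_bu_b<1$, and
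\[
\sum_{d\mid k}a'_k=g(d)\sum_{\bn}\nu(\bn)\prod_b\frac{n_b!}{v^{n_b}}\,e_{n_b-j_b}(b,d).
\]
Here $e_i(b,d)$ is the $i$th elementary symmetric function of the numbers $g(p)$,
taken over the primes $p\nmid d$ of block $b$, and it is zero for $i<0$.

Each of these numbers is $O(D^{-u_B})$. By the prime number theorem with the
classical error term, their sum is $v+O((\log D)^{-C})$ for every $C$. So
$e_i(b,d)=v^i/i!+O((\log D)^{-C})$ for bounded $i\ge0$. Since $\nu$ has finite
support,
\[
\sum_{d\mid k}a'_k=g(d)\Big(\E_\nu\prod_b\frac{n_b(n_b-1)\cdots(n_b-j_b+1)}{v^{j_b}}
+O((\log D)^{-C})\Big).
\]
The expectation equals $1$, because $\nu$ has level $1$.

Finally, take $a''$ from Lemma~\ref{lem:tiny} with $u=u_B$, and put
$a_{k\ell}=a'_ka''_\ell$. Every squarefree $d\le D$ is the product of a
$D^{u_B}$-smooth integer and an integer composed of primes from the blocks. This
gives part 1 of Theorem~\ref{thm:lower}. On the support we have
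$k\ell\le D^\mu$ and $\omega(k\ell)\ge r$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:poly}]
We may assume that $H$ has positive leading coefficient. Let $w\ge h$ be an
integer so large that no prime $p>w$ divides the leading coefficient or the
discriminant of $H$. Let $Q=\prod_{p\le w}p$, and choose $m_0$ with $H(m_0)$
coprime to $Q$. Let $a_n$ count the integers $m\in(x,2x]$ with
$m\equiv m_0\pmod Q$ and $H(m)=n$. Take $X=x/Q$ and $D=x^{1-\eps}$, with $\eps>0$
small. For $p\le w$ let $g(p)=0$. For $p>w$ let $pg(p)$ be the number of roots of
$H$ modulo $p$, which is also the number of roots modulo any power of $p$.

Then (A1) holds by the prime ideal theorem, and (A2) holds because
$|r_d|\le h^{\omega(d)}$. For large $x$, (A3) holds with $\mu=h/(1-2\eps)$. So
\eqref{eq:final} applies. In place of \eqref{eq:richert} we use
\[
\Omega(n)\le W(n)+\sum_{t_p<U}\ \sum_{j\ge2}\one_{p^j\mid n}.
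\]
It suffices to show that the double sum, weighted by $a_nL(n)^2$, contributes at
most $(1+o(1))XG$.

For $p^j\le x^{\eps/2}$, counting in residue classes gives
\[
\sum_{p^j\mid n}a_nL(n)^2=p^{1-j}X\,\E[\xi_pL^2]+O\big(D^{2V}x^{o(1)}\big).
\]
We have $\E[\xi_pL^2]\le g(p)G$ and $D^{2V}\le x^{1/2}$. So these prime powers
contribute at most $(h/w+o(1))XG$.

The number of $m$ for which $H(m)$ is divisible by some $p^j>x^{\eps/2}$, with
$j\ge2$ and $t_p<U$, is
\[
\ll\sum_{p\le D}\Big(\frac x{\max(p^2,x^{\eps/2})}+1\Big)\ll x^{1-\eps/4}.
\]
Each such $m$ contributes $x^{o(1)}$, by the divisor bound. This is negligible,
since $G\ge1$.

Hence for every large $x$, some $m\in(x,2x]$ satisfies
$\Omega(H(m))\le R(\kappa,\mu)+O(\sqrt{\kappa\log\kappa})$. Choosing $\eps$ so
small that $R(\kappa,\mu)\le R(\kappa,h)+1$ finishes the proof.
\end{proof}

\end{document}
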